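\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Parisian ruin probability for a spectrally negative L\'evy risk process by counting long excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula for the probability that a spectrally negative L\'evy risk process stays below zero for longer than a fixed time $\zeta>0$. This probability is proportional to the mean number of negative excursions longer than $\zeta$, and the mean can be read off the potential density. The argument is the same for bounded and unbounded variation. It needs no approximation of the process or of the ruin time, no excursion measure and no Laplace inversion. It yields both the main representation of Czarna and Palmowski and the closed formula of Loeffen, Czarna and Palmowski.
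\end{abstract}

\section{Introduction}\label{sec:intro}

The basic model for the reserve of an insurance company is the Cram\'er--Lundberg process
\begin{equation}\label{CL}
X_t=x+pt-\sum_{i=1}^{N_t}U_i,
\end{equation}
in which premiums come in at rate $p$ and i.i.d.\ claims $U_i$ arrive according to an independent Poisson process with intensity $\lambda$. To allow for a diffusive part and for infinitely many small claims, one lets $X$ be any L\'evy process without positive jumps. We write $\P_x$ for its law when $X_0=x$, and $\P=\P_0$.

Classical ruin takes place as soon as the reserve is negative. Parisian ruin, named after the options of Chesney, Jeanblanc-Picqu\'e and Yor \cite{CJY}, grants the company a period $\zeta>0$ in which to recover. It takes place at
\[
\tau^\zeta=\inf\{t>\zeta:\ X_s<0\text{ for all }s\in[t-\zeta,t]\}.
\]
Dassios and Wu \cite{DW} computed $\P_x(\tau^\zeta<\infty)$ for exponential claims and for Brownian motion with drift. For general $X$, Czarna and Palmowski \cite{CP} expressed it through the deficit at classical ruin and the constant $\P(\tau^\zeta<\infty)$. The constant is the hard part. At $x=0$ their representation is an equation for it, but this equation is vacuous when $X$ has unbounded variation, and in that case they obtained the constant as a double limit.

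Loeffen, Czarna and Palmowski \cite{LCP} then found a closed formula. Their proof starts from the transform of the deficit, inverts Laplace transforms in the delay by means of Kendall's identity, and separates the two types of variation. For unbounded variation it moves the recovery level to $\epsilon>0$ and lets $\epsilon\downarrow0$. Several other proofs are known, as parts of more general results. Loeffen, Palmowski and Surya \cite{LPS} reduce the reliance on transforms but keep the two cases and the limit in $\epsilon$. Li, Willmot and Wong \cite{LWW} merge the cases by approximating in time instead, through a hybrid observation scheme. Li and Zhou \cite{LZ} avoid approximation for unbounded variation by using the excursion measure away from zero and identities for weighted occupation times. Related functionals of the lengths of negative excursions are studied by Lkabous and Palmowski \cite{LP}.

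In this paper we count the negative excursions longer than $\zeta$. A decomposition at the last of them shows that the ruin probability is a constant multiple of their mean number. The mean is an occupation integral of the unkilled process, and the constant is found by letting $x\to-\infty$. The behaviour of $X$ at the start of an excursion, which is what the approximations above have to control, never has to be described.

The formulas are those of \cite{CP,LCP}, and we claim only the proof, which we have not found in the literature. Its ingredients are old. Last-exit decompositions are a standard tool of potential theory; see Chung \cite{Chung}. The number of negative periods of the process \eqref{CL} was studied by Eg\'idio dos Reis \cite{Reis}. Bringing in the law of $X_\zeta$ through Kendall's identity is an idea of \cite{LCP}.

Section~\ref{sec:prel} lists the classical facts that we use. Section~\ref{sec:main} proves the closed formula and then Theorems~1 and~2 of \cite{CP}. Section~\ref{sec:examples} contains two examples.

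\section{Preliminaries}\label{sec:prel}

Throughout, $X$ is a spectrally negative L\'evy process with $m:=\E X_1\in(0,\infty)$, so that $X_t\to\infty$ a.s. Its Laplace exponent $\varphi(\beta)=\log\E e^{\beta X_1}$, $\beta\ge0$, is convex and increasing, with $\varphi'(0+)=m$. Let $\Phi$ be the inverse of $\varphi$, and put
\[
\tau_z^+=\inf\{t\ge0:X_t>z\},\qquad \tau_z^-=\inf\{t\ge0:X_t<z\},\qquad \psi(x)=\P_x(\tau_0^-<\infty).
\]

For $z\ge0$ we have $X_{\tau_z^+}=z$ $\P$-a.s.\ and
\begin{equation}\label{up}
\E e^{-\theta\tau_z^+}=e^{-\Phi(\theta)z},\qquad\theta\ge0;
\end{equation}
see \cite[Theorem 3.12]{K}. In particular $\tau_0^+=0$ $\P$-a.s., so from a negative starting point $X$ reaches $0$ and passes above $0$ at the same time. Kendall's identity \cite[Corollary VII.3]{B} is the equality of measures
\begin{equation}\label{kendall}
\P(\tau_z^+\in ds)\,dz=\frac zs\,\P(X_s\in dz)\,ds,\qquad s,z>0.
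\end{equation}

The scale function $W$ vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$, and satisfies $\int_0^\infty e^{-\beta y}W(y)\,dy=1/\varphi(\beta)$ for $\beta>0$. The classical ruin formula \cite[Theorem 8.1]{K} reads
\begin{equation}\label{ruin}
\psi(x)=1-mW(x),\qquad x\in\R.
\end{equation}

The potential measure of $X$ is
\begin{equation}\label{pot}
\int_0^\infty\P_x(X_t\in dy)\,dt=\frac1m\,\psi(x-y)\,dy;
\end{equation}
cf.\ \cite[Corollary 8.9]{K}. We recall the reason. Let $\underline X$ be the running infimum and $e_q$ an independent exponential time of rate $q$. By the Wiener--Hopf factorization, $X_{e_q}-\underline X_{e_q}$ is exponential of rate $\Phi(q)$ and independent of $\underline X_{e_q}$. Hence $\int_0^\infty e^{-qt}\P_x(X_t\in dy)\,dt$ has density
\[
\frac{\Phi(q)}q\,\E_x\Big[e^{-\Phi(q)(y-\underline X_{e_q})};\ \underline X_{e_q}<y\Big].
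\]
As $q\downarrow0$, this converges boundedly to $\P_x(\underline X_\infty<y)/m=\psi(x-y)/m$.

The following notation is needed only to state Theorem~\ref{ThmRep} in the form used in \cite{CP}. The descending ladder height process has exponent $\widehat\kappa(0,\beta)=\varphi(\beta)/\beta$, so its renewal measure $\widehat U$ has Laplace transform $\beta/\varphi(\beta)$. Therefore
\begin{equation}\label{ladder}
\widehat\kappa(0,0)=m,\qquad \widehat U[0,x]=W(x),\qquad \widehat U[0,\infty)=1/m.
\end{equation}
The tilted scale function $W^{(-\theta)}_{\Phi(\theta)}$ has Laplace transform $1/\varphi(\beta+\Phi(\theta))$. Thus it and its companion $Z^{(-\theta)}_{\Phi(\theta)}$ are
\begin{equation}\label{tilt}
W^{(-\theta)}_{\Phi(\theta)}(x)=e^{-\Phi(\theta)x}W(x),\qquad
Z^{(-\theta)}_{\Phi(\theta)}(x)=1-\theta\int_0^xe^{-\Phi(\theta)y}W(y)\,dy .
\end{equation}

\section{Main representation}\label{sec:main}

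By right-continuity, the set $\{t\ge0:X_t<0\}$ is a countable union of disjoint maximal intervals of positive length, none of which contains its right endpoint. We call these intervals \emph{negative excursions}. Each ends with $X$ exactly at $0$, because there are no upward jumps. Let $N(s)$ be the number of negative excursions longer than $s>0$, and put
\[
n_x(s)=\E_xN(s).
\]
Since $X_t\to\infty$, the number $N(s)$ is a.s.\ finite. Moreover $\{\tau^\zeta<\infty\}=\{N(\zeta)\ge1\}$. We write $y^\pm=\max(\pm y,0)$.

\begin{Thm}[{the formula of \cite{LCP}}]\label{ThmClosed}
For all $x\in\R$ and $\zeta>0$,
\begin{equation}\label{closed}
\P_x(\tau^\zeta<\infty)=\frac{\E\big[\psi(x+X_\zeta)X_\zeta^+\big]}{\E X_\zeta^+}
=1-m\,\frac{\E\big[W(x+X_\zeta)X_\zeta^+\big]}{\E X_\zeta^+},
\end{equation}
and
\begin{equation}\label{const}
\P(\tau^\zeta<\infty)=1-\frac{m\zeta}{\E X_\zeta^+}=\frac{\E X_\zeta^-}{\E X_\zeta^+}.
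\end{equation}
\end{Thm}

\begin{proof}
\emph{Step 1: the last long excursion.} Write $N=N(\zeta)$ and let $k\ge1$. The end of the $k$th excursion longer than $\zeta$ is a stopping time. It is finite exactly on $\{N\ge k\}$, and there $X$ is at $0$. By the strong Markov property, $\P_x(N=k)=\P_x(N\ge k)\,\P(N=0)$. Summing over $k$ gives
\begin{equation}\label{last}
\P_x(\tau^\zeta<\infty)=\P(\tau^\zeta=\infty)\,n_x(\zeta).
\end{equation}

\emph{Step 2: the mean number of long excursions.} When $X_t<0$, let $R_t$ be the time left until the current excursion ends. During an excursion of length $\ell$, it runs from $\ell$ down to $0$ at unit speed. So for every Borel function $f\ge0$, path by path,
\[
\int_0^\infty f(s)N(s)\,ds=\int_0^\infty f(R_t)\ind_{\{X_t<0\}}\,dt .
\]
Given $X_t=-z<0$, the variable $R_t$ has the $\P$-law of $\tau_z^+$. Taking expectations and using first \eqref{pot} and then \eqref{kendall}, we get
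\begin{equation}\label{occ}
\int_0^\infty f(s)\,n_x(s)\,ds=\frac1m\int_0^\infty\psi(x+z)\,\E f(\tau_z^+)\,dz
=\int_0^\infty f(s)\,\frac{\E\big[\psi(x+X_s)X_s^+\big]}{ms}\,ds .
\end{equation}
Hence
\begin{equation}\label{mean}
n_x(s)=\frac{\E\big[\psi(x+X_s)X_s^+\big]}{ms}
\end{equation}
for almost every $s>0$.

In fact \eqref{mean} holds for every $s>0$, because both sides are right-continuous. On the left this is monotone convergence. On the right it is dominated convergence, since $\sup_{t\le T}X_t$ has an exponential tail by \eqref{up}, and $\psi(x+X_{s+h})\to\psi(x+X_s)$ a.s.\ as $h\downarrow0$. To see the latter, note that $\psi$ is continuous except for a possible jump at $0$, where it is right-continuous. If there is a jump, then $\psi(0)<1$, so $\P(\tau_0^->0)=1$ by Blumenthal's zero--one law, and $X_{s+h}\ge X_s$ for all small $h$.

\emph{Step 3: the constant.} By \eqref{last} and \eqref{mean},
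\[
\P_x(\tau^\zeta<\infty)=\P(\tau^\zeta=\infty)\,\frac{\E\big[\psi(x+X_\zeta)X_\zeta^+\big]}{m\zeta}.
\]
Let $x\to-\infty$. The left side is at least $\P(\tau_{-x}^+>\zeta)$, so it tends to $1$. On the right, $\psi(x+X_\zeta)$ increases to $1$. Thus $\P(\tau^\zeta=\infty)=m\zeta/\E X_\zeta^+$. This proves \eqref{const} and, with \eqref{ruin}, also \eqref{closed}.
\end{proof}

The same count gives the main theorem of \cite{CP}. For $x\ge0$ and $s>0$ put
\[
D_x(s)=\int_{[0,\infty)}\P(\tau_z^+>s)\,\P_x\big(\tau_0^-<\infty,\,-X_{\tau_0^-}\in dz\big).
\]
A possible atom at $z=0$ contributes nothing, since $\tau_0^+=0$ $\P$-a.s.

\begin{Thm}[{\cite[Theorem 1]{CP}}]\label{ThmRep}
For $x\ge0$ and $\zeta>0$,
\begin{equation}\label{PRE}
\P_x(\tau^\zeta<\infty)=\P_x(\tau_0^-<\infty)\,\P(\tau^\zeta<\infty)+\big(1-\P(\tau^\zeta<\infty)\big)D_x(\zeta),
\end{equation}
where
\begin{equation}\label{classical}
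\P_x(\tau_0^-<\infty)=\widehat\kappa(0,0)\,\widehat U(x,\infty)=1-\varphi'(0+)W(x)
\end{equation}
and, for $\theta>0$,
\begin{align}
\int_0^\infty e^{-\theta s}D_x(s)\,ds
&=\frac{\widehat\kappa(0,0)\,\widehat U(x,\infty)}\theta-\frac{e^{\Phi(\theta)x}}{\Phi(\theta)}\int_{(x,\infty)}e^{-\Phi(\theta)y}\,\widehat U(dy)\label{lt1}\\
&=\frac{1-\varphi'(0+)W(x)}\theta-\frac{e^{\Phi(\theta)x}}\theta\Big(Z^{(-\theta)}_{\Phi(\theta)}(x)-\frac\theta{\Phi(\theta)}W^{(-\theta)}_{\Phi(\theta)}(x)\Big).\label{lt2}
\end{align}
\end{Thm}

\begin{proof}
Identity \eqref{classical} is \eqref{ruin} combined with \eqref{ladder}. Started from $-z\le0$, the process first returns to $0$ and then begins afresh, so $n_{-z}(s)=\P(\tau_z^+>s)+n_0(s)$. No negative excursion begins before $\tau_0^-$, and the strong Markov property at that time gives
\begin{equation}\label{first}
n_x(s)=D_x(s)+\psi(x)\,n_0(s).
\end{equation}
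Put $s=\zeta$ and multiply by $\P(\tau^\zeta=\infty)$. By \eqref{last}, the result is \eqref{PRE}.

Now write $\Phi=\Phi(\theta)$ and take $f(s)=e^{-\theta s}$ in the first equality of \eqref{occ}. By \eqref{up} and \eqref{ruin},
\begin{equation}\label{ltn}
\int_0^\infty e^{-\theta s}n_x(s)\,ds=\frac1{m\Phi}-\int_0^\infty e^{-\Phi z}W(x+z)\,dz .
\end{equation}
At $x=0$ the right side equals $1/(m\Phi)-1/\theta$. So \eqref{first} yields
\[
\int_0^\infty e^{-\theta s}D_x(s)\,ds=\frac{\psi(x)}\theta-\int_0^\infty e^{-\Phi z}\big(W(x+z)-W(x)\big)\,dz .
\]
Writing $W(x+z)-W(x)=\widehat U(x,x+z]$ and using Fubini's theorem gives \eqref{lt1}. To get \eqref{lt2}, note from \eqref{tilt} that $\int_0^\infty e^{-\Phi z}W(x+z)\,dz=e^{\Phi x}Z^{(-\theta)}_\Phi(x)/\theta$ and $W(x)=e^{\Phi x}W^{(-\theta)}_\Phi(x)$.
\end{proof}

\begin{Rem}\label{RemPrint}
The statement above differs in two places from the arXiv text of \cite{CP}. There the second term of \eqref{lt1} carries an additional factor $\widehat\kappa(0,0)$. This is a misprint, as Section~\ref{sec:bm} confirms. Also, \eqref{lt2} is written there with $+\theta/\Phi(-\theta)$. The symbol $\Phi(-\theta)$ has to be read for the tilted exponent $\varphi(\,\cdot+\Phi(\theta))-\theta$, which takes the value $-\theta$ at $-\Phi(\theta)$.
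\end{Rem}

Formula \eqref{const} already identifies the constant in \eqref{PRE}. For completeness we also derive the two descriptions of it given in \cite{CP}. For $\epsilon,b>0$ put $p_\epsilon^+(b)=\P_\epsilon(\tau_0^-<b)$ and
\[
p_\epsilon(b,\zeta)=\int_{[0,\infty)}\P(\tau^+_{z+\epsilon}\le\zeta)\,\P_\epsilon\big(\tau_0^-<b,\,-X_{\tau_0^-}\in dz\big).
\]

\begin{Thm}[{\cite[Theorem 2]{CP}}]\label{ThmConst}
\emph{(i)} Suppose that $X$ has bounded variation, with drift $p$. Let $\overline\Pi(z)$ be the tail of the L\'evy measure of $-X$, and let $\rho=\psi(0)$. Then
\[
\P(\tau^\zeta<\infty)=\frac{D_0(\zeta)}{1-\rho+D_0(\zeta)},\qquad
\int_0^\infty e^{-\theta s}D_0(s)\,ds=\frac1{\theta p}\int_0^\infty\big(1-e^{-\Phi(\theta)z}\big)\overline\Pi(z)\,dz .
\]
\emph{(ii)} For either type of variation,
\[
\P(\tau^\zeta<\infty)=\lim_{b\to\infty}\lim_{\epsilon\downarrow0}\frac{p_\epsilon^+(b)-p_\epsilon(b,\zeta)}{1-p_\epsilon(b,\zeta)} .
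\]
\end{Thm}

\begin{proof}
(i) Here $\varphi(\beta)/\beta=p-\int_0^\infty e^{-\beta z}\overline\Pi(z)\,dz$. Letting $\beta\to\infty$ shows that $W(0)=1/p$, so $1-\rho=m/p>0$. The first formula is \eqref{PRE} at $x=0$, solved for $\P(\tau^\zeta<\infty)$. By \eqref{first} we have $D_0=(m/p)\,n_0$, and by \eqref{ltn} its transform is $(\theta/\Phi(\theta)-m)/(\theta p)$. The second formula follows, since $\theta/\Phi(\theta)$ and $m$ are the values of $\varphi(\beta)/\beta$ at $\beta=\Phi(\theta)$ and $\beta=0+$.

(ii) We use the cycles of \cite{CP}, which go back to Dassios and Wu, and a monotonicity in $\epsilon$ like the one noted in \cite{LCP}. Under $\P$ put $d_0=0$ and
\[
g_k=\inf\{t\ge d_{k-1}:X_t<-\epsilon\},\qquad d_k=\inf\{t\ge g_k:X_t\ge0\}.
\]
The intervals $[g_k,d_k)$ are the parts of the negative excursions that follow their first passage below $-\epsilon$. Let $A(\epsilon,b)$ be the event that one of these intervals is longer than $\zeta$ and that all gaps $[d_{j-1},g_j)$ before it are shorter than $b$. Decomposing according to the first such interval and restarting at the times $d_j$, we find
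\[
\P(A(\epsilon,b))=\sum_{k\ge1}p_\epsilon(b,\zeta)^{k-1}\big(p_\epsilon^+(b)-p_\epsilon(b,\zeta)\big)=\frac{p_\epsilon^+(b)-p_\epsilon(b,\zeta)}{1-p_\epsilon(b,\zeta)},
\]
where $p_\epsilon(b,\zeta)\le\psi(\epsilon)<1$.

As $\epsilon$ decreases, the set $\bigcup_k[g_k,d_k)$ grows and its gaps shrink. So $A(\epsilon,b)$ increases both as $\epsilon\downarrow0$ and as $b\uparrow\infty$. It is contained in $\{\tau^\zeta<\infty\}$. Conversely, if $X<0$ on $[t,t+\zeta]$, then $A(\epsilon,b)$ occurs whenever $\epsilon<-X_t$ and $b>t$. The union of these events is therefore $\{\tau^\zeta<\infty\}$, and the claim follows by monotone convergence.
\end{proof}

\section{Examples}\label{sec:examples}

Suppose that $\psi(x)=\psi(0)e^{-\gamma x}$ for $x\ge0$. Then \eqref{closed} and \eqref{const} give
\begin{equation}\label{expo}
\P_x(\tau^\zeta<\infty)=e^{-\gamma x}\,\frac{\E X_\zeta^-}{\E X_\zeta^+},\qquad x\ge0.
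\end{equation}
This covers the two models of \cite{DW}, in the form obtained in \cite{LCP}.

\subsection{Classical risk process with exponential claims}

If the claims in \eqref{CL} are exponential of rate $\xi>\lambda/p$, then $\psi(x)=\frac\lambda{p\xi}e^{-(\xi-\lambda/p)x}$. So \eqref{expo} holds with $\gamma=\xi-\lambda/p$.

\subsection{Brownian motion with drift}\label{sec:bm}

Let $X_t=x+pt+\sigma B_t$ with $p,\sigma>0$. Then $\psi(x)=e^{-\gamma x}$ with $\gamma=2p/\sigma^2$. Put $a=p\sqrt\zeta/\sigma$, and let $\phi$ and $\mathcal N$ be the standard normal density and distribution function. Formula \eqref{expo} becomes
\[
\P_x(\tau^\zeta<\infty)=e^{-\gamma x}\,\frac{\phi(a)-a\,\mathcal N(-a)}{\phi(a)+a\,\mathcal N(a)} .
\]
The paths are continuous, so $D_x\equiv0$. On the other hand, $\widehat U(dy)=2\sigma^{-2}e^{-\gamma y}\,dy$ and $\varphi(\beta)=\sigma^2\beta(\beta+\gamma)/2$, so each of the two terms in \eqref{lt1} equals $e^{-\gamma x}/\theta$ and they cancel. With the additional factor $\widehat\kappa(0,0)=p$ mentioned in Remark~\ref{RemPrint}, they would cancel only for $p=1$.

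\end{document}
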